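\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{\bf A short proof of ergodicity for the stochastic quantization equation on the 2D-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

We give a short proof of the theorem of R\"ockner, Zhu and Zhu that the $\Phi^4_2$ field is the only invariant measure of the stochastic quantization equation on the two dimensional torus, and that it attracts every starting point. We slide the initial value of the solution from one point to another while time runs. The resulting process solves the same equation with an explicit adapted shift of the noise, so all transition probabilities are equivalent by Girsanov's theorem. The argument gives convergence in total variation and covers all $P(\Phi)_2$ models.

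\vspace{2mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 37A25}

\vspace{1mm}
\noindent{\footnotesize{\bf Keywords}: stochastic quantization, ergodicity, coupling by change of measure, Wick power}

\section{Introduction}

This note concerns the long time behaviour of the equation
\begin{equation}\label{eq:sq}
dX=(AX-\wick{p(X)})\,dt+dW(t),\qquad X(0)=x,
\end{equation}
on $\T$. Here $A=\Delta-1$, $W$ is a cylindrical Wiener process on $L^2(\T)$, and $p$ is a real polynomial of odd degree $n\geq3$ with positive leading coefficient. The colons denote Wick renormalization, recalled in Section 2. The $\Phi^4_2$ model is the case $p(r)=a_1r^3-a_2r$ with $a_1>0$ and $a_2\in\mathbb{R}$.

Parisi and Wu \cite{PW81} proposed to obtain Euclidean quantum fields as the large time limits of such dynamics. The field that belongs to \eqref{eq:sq} is the probability measure
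\[
\nu(d\phi)=c\exp\Big(-2\int_{\T}\wick{q(\phi)}\,d\xi\Big)\mu(d\phi),\qquad q'=p,\quad \mu=N\big(0,\tfrac12(1-\Delta)^{-1}\big).
\]
Weak solutions of \eqref{eq:sq} were constructed in \cite{AR91} and strong solutions in \cite{DD03}. By \cite{MW17} (see \cite{TW18} for general $p$) there is a global solution $X(t,x)$ for every $x$ in a H\"older--Besov space $\C^\alpha$ of negative order. By \cite{RZZ17a}, $\nu$ is invariant for its transition semigroup $(P_t)$.

R\"ockner, Zhu and Zhu \cite{RZZ17b} proved that there is no other invariant measure and that $P_t(x,\cdot)\to\nu$ weakly for every $x$. They use an asymptotic coupling, which requires long time $L^p$ estimates for the solution and for a damped copy of it. Tsatsoulis and Weber \cite{TW18} obtained exponential convergence for $n=3$ from a bound uniform in the initial value, the strong Feller property and a support theorem. Hairer and Mattingly \cite{HM18} proved the strong Feller property for a large class of singular equations. This gives uniqueness when combined with the full support of $\nu$ or with the support theorem of \cite{HS22}. For the three dimensional model, Bailleul \cite{Bai23} forces two solutions to meet by a large feedback drift, and controls the forced equation by $L^\infty$ and H\"older estimates. The time-shifted Girsanov method \cite{MS05,MRS22} compares time marginals with those of the linear equation. Its extension in \cite{CHT25} compares two nonlinear equations, and takes ergodicity from the strong Feller property and irreducibility.

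The proof below uses no long time or moment estimate, no auxiliary nonlinear equation, no strong Feller property and no information on supports.

\begin{theorem}\label{thm:main}
Let $\alpha\in(-\frac1n,0)$. Then $\nu$ is the only invariant probability measure of $(P_t)$ on $\C^\alpha$. For every $x\in\C^\alpha$, the measure $P_t(x,\cdot)$ is equivalent to $\nu$ for all $t>0$, and it converges to $\nu$ in total variation, hence weakly in $\C^\alpha$, as $t\to\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{RZZ17b} and its extension to general polynomials, \cite[Remark 1.2]{RZZ17b}. Unlike \cite{TW18}, we obtain no rate of convergence.
\end{remark}

\begin{remark}
The only facts about \eqref{eq:sq} that we quote are those that \cite{RZZ17b} also takes from earlier work in order to state the theorem. They are the construction of the Wick powers, the existence and uniqueness of the Markov process $X$, and the invariance of $\nu$.
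\end{remark}

The idea is as follows. Given $x,y\in\C^\alpha$ and $T>0$, put
\[
x_t=y+\tfrac tT(x-y),\qquad \tilde X(t)=X(t,x_t),\qquad 0\le t\le T.
\]
Then $\tilde X(0)=y$ and $\tilde X(T)=X(T,x)$. By the chain rule,
\begin{equation}\label{eq:idea}
d\tilde X=(A\tilde X-\wick{p(\tilde X)})\,dt+h\,dt+dW,\qquad h(t)=\tfrac1T D_xX(t,x_t)(x-y).
\end{equation}
The process $h$ is adapted. It is also $L^2$-valued, because the rough part of $X$ does not depend on the initial value. Girsanov's theorem therefore gives $P_T(x,\cdot)\ll P_T(y,\cdot)$ for \emph{all} $x$ and $y$, and a classical theorem of Doob finishes the proof.

Exchanging a change of the initial value for a shift of the noise is an old idea. To first order in $x-y$, our $h$ is the shift behind the Bismut--Elworthy--Li formula \cite{Bis84,EL94}, and \eqref{eq:idea} is a coupling by change of measure in the sense of \cite{ATW06,Wan13}. The familiar choice $\tilde X(t)=X(t,x)+(1-\frac tT)e^{tA}(y-x)$ is not available here, since its drift contains $\wick{p(\tilde X)}-\wick{p(X)}$, which is only a distribution. The closest work is \cite{HM18}. There the infinitesimal shifts are integrated by solving a truncated differential equation in the space of shifts. This requires differentiability with respect to the noise, and it joins nearby points on an event of large probability. What we add is the observation that the process $X(t,x_t)$ gives a shift in closed form, which joins any two points almost surely.

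Section 2 fixes the function spaces and recalls the Wick powers. Section 3 proves that the solution is differentiable in $x$ and makes \eqref{eq:idea} rigorous. Section 4 deduces Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Notation and basic estimates}

For $s\in\mathbb{R}$ let $\C^s$ be the completion of $C^\infty(\T)$ in the norm $\|\cdot\|_s$ of the Besov space $B^s_{\infty,\infty}(\T)$. It is separable, the semigroup $e^{tA}$ is strongly continuous on it, and mollifications of its elements converge in norm. Throughout, $T>0$ is arbitrary but fixed, and
\begin{equation}\label{eq:par}
\gamma=-\alpha,\qquad \beta=2\kappa,\qquad\text{where $\kappa>0$ is so small that}\quad \beta<\gamma,\quad \beta+n\gamma<1 .
\end{equation}
We use the standard smoothing and product estimates (see \cite[Chapter 2]{BCD11} and \cite[Appendix A]{TW18}):
\begin{gather}
\|e^{tA}u\|_{s+\delta}\lesssim t^{-\delta/2}\|u\|_s\qquad(\delta\ge0,\ 0<t\le T),\label{eq:heat}\\
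\|uw\|_\beta\lesssim\|u\|_\beta\|w\|_\beta,\qquad \|uw\|_{-\kappa}\lesssim\|u\|_\beta\|w\|_{-\kappa}.\label{eq:prod}
\end{gather}

Let $E\subset C((0,T];\C^\beta)$ and $G\subset C((0,T];\C^{-\kappa})$ be the Banach spaces defined by the finiteness of
\[
\|u\|_{E,\lambda}=\sup_{0<t\le T}e^{-\lambda t}t^{\gamma}\|u(t)\|_\beta,\qquad
\|f\|_{G,\lambda}=\sup_{0<t\le T}e^{-\lambda t}t^{n\gamma}\|f(t)\|_{-\kappa}.
\]
Different $\lambda>0$ give equivalent norms, and $E\subset G$. By \eqref{eq:heat} and $\beta<\gamma$, the map $x\mapsto e^{\cdot A}x$ is bounded from $\C^\alpha$ to $E$. We write $\I f(t)=\int_0^te^{(t-s)A}f(s)\,ds$.

\begin{lemma}\label{lem:I}
If $f\in G$, then $\I f\in C([0,T];\C^\beta)$ and $\|\I f\|_{E,\lambda}\le C\lambda^{-\kappa/2}\|f\|_{G,\lambda}$, with $C$ independent of $\lambda$ and $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:heat} and the inequality $e^{-\lambda r}\le(\lambda r)^{-\kappa/2}$,
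\[
e^{-\lambda t}\|\I f(t)\|_\beta\lesssim \|f\|_{G,\lambda}\int_0^te^{-\lambda(t-s)}(t-s)^{-3\kappa/2}s^{-n\gamma}ds
\lesssim\lambda^{-\kappa/2}\,t^{1-\beta-n\gamma}\|f\|_{G,\lambda}.
\]
This gives the bound and the continuity at $t=0$. For $t>0$, continuity follows by dominated convergence from $\I f(t)=t\int_0^1e^{t(1-r)A}f(tr)\,dr$.
\end{proof}

\subsection{Wick powers}

The process $Z(t)=\int_0^te^{(t-s)A}dW(s)$ has paths in $\Omega=C([0,T];\C^{-\kappa})$. It determines $W$ through $W(t)=Z(t)-\int_0^tAZ(s)\,ds$. We may therefore take $\Omega$ as the probability space, with $Z(t,\omega)=\omega(t)$, with $\PP$ the law of $Z$, and with the augmented natural filtration $(\mathcal{F}_t)$.

Let $\phi_\varepsilon=\rho_\varepsilon*\phi$ be a standard mollification in space and let $c_\varepsilon=\int\phi_\varepsilon(0)^2\mu(d\phi)$. Let $H_k^\varepsilon$ be the monic Hermite polynomial of degree $k$ and variance $c_\varepsilon$, and let $p_\varepsilon$ be obtained from $p$ by replacing each monomial $r^k$ by $H^\varepsilon_k(r)$. The binomial formula for Hermite polynomials reads
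\begin{equation}\label{eq:binom}
p_\varepsilon(r+s)=\sum_{k=0}^n\frac{p^{(k)}(s)}{k!}H^\varepsilon_k(r).
\end{equation}

For every $k$, the processes $H_k^\varepsilon(Z_\varepsilon)$ converge in probability as $\varepsilon\to0$, in the norm $\sup_{0<t\le T}t^\gamma\|\cdot\|_{-\kappa}$; see \cite[Lemma 3.4]{RZZ17a}. The limit is the Wick power $\wick{Z^k}$. (The Fourier cut-off used in \cite{TW18} has the same limit.) Fix a sequence $\varepsilon_j\to0$ and a Borel set $\Omega_1$ with $\PP(\Omega_1)=1$ on which this convergence holds along $(\varepsilon_j)$ for all $k\le n$. For a distribution $\phi$ we define
\[
\wick{p(\phi)}=\lim_{j\to\infty}p_{\varepsilon_j}(\phi_{\varepsilon_j})
\]
whenever the limit exists in the sense of distributions. By \eqref{eq:binom} and \eqref{eq:prod}, for $\omega\in\Omega_1$, $u\in E$ and $0<t\le T$ the following limit exists:
\begin{equation}\label{eq:F}
F_\omega(u)(t):=-\wick{p(\omega(t)+u(t))}=-\sum_{k=0}^n\frac{p^{(k)}(u(t))}{k!}\,\wick{Z^k}(t,\omega).
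\end{equation}
The middle expression depends only on the sum $\omega+u$. Hence
\begin{equation}\label{eq:shift}
F_{\omega+a}(u-a)=F_\omega(u)\qquad\text{whenever }\ \omega,\ \omega+a\in\Omega_1\ \text{ and }\ u,a\in E.
\end{equation}

\section{The necessary properties of the shifted equation}

As in \cite{DD03}, a solution of \eqref{eq:sq} is by definition a process $X=Z+v$, where $v$ solves the shifted equation
\begin{equation}\label{eq:v}
v=e^{\cdot A}x+\I F_\omega(v).
\end{equation}
We first state the known results.

\begin{theorem}[\cite{MW17,RZZ17a,TW18}]\label{thm:known}
There is a Borel set $\Omega_0\subset\Omega_1$ with $\PP(\Omega_0)=1$ such that, for all $\omega\in\Omega_0$ and $x\in\C^\alpha$, equation \eqref{eq:v} has exactly one solution $v(\cdot,x,\omega)$ in $E$. The processes $X(t,x,\omega)=\omega(t)+v(t,x,\omega)$ are adapted and form a Markov process on $\C^\alpha$. The measure $\nu$ is invariant for its transition semigroup $(P_t)$.
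\end{theorem}

Existence and uniqueness are proved in \cite[Section 6]{MW17} for $n=3$, and in \cite[Section 3]{TW18} for general $p$ and for the exponents \eqref{eq:par}. These results are deterministic once the Wick powers are given, so $\Omega_0$ does not depend on $x$. The Markov property is in \cite[Section 4]{TW18}. The invariance of $\nu$ is \cite[Theorem 3.10]{RZZ17a}; it does not depend on the choice of $\alpha$, since $\nu$ is carried by every $\C^s$ with $s<0$. The paper \cite{RZZ17b} works with $Y=v-e^{\cdot A}x$ and absorbs $e^{\cdot A}x$ into the Wick powers by the binomial formula. So its process $X_0$ is our $X$.

\begin{lemma}\label{lem:C1}
For every $\omega\in\Omega_0$, the map $x\mapsto v(\cdot,x,\omega)$ is of class $C^1$ from $\C^\alpha$ to $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $F_\omega(u)$ is a linear combination of terms $u^m\,\wick{Z^k}$ with $m+k\le n$. Each factor $u$, and the factor $\wick{Z^k}$ if $k\geq1$, costs a weight $t^{-\gamma}$. So \eqref{eq:prod} shows that $F_\omega:E\to G$ is a continuous polynomial map, and that
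\[
t^{n\gamma}\|(DF_\omega(u)w)(t)\|_{-\kappa}\le C(u,\omega)\,t^\gamma\|w(t)\|_\beta,\qquad u,w\in E,\quad 0<t\le T .
\]
By Lemma \ref{lem:I}, the map $\Gamma(x,u)=u-e^{\cdot A}x-\I F_\omega(u)$ is $C^1$ from $\C^\alpha\times E$ to $E$, and
\[
\|\I DF_\omega(u)w\|_{E,\lambda}\le C\,C(u,\omega)\,\lambda^{-\kappa/2}\|w\|_{E,\lambda}.
\]
Taking $\lambda$ large, we see that $D_u\Gamma=\mathrm{Id}-\I DF_\omega(u)$ is invertible at every point. The implicit function theorem gives a $C^1$ solution of $\Gamma(x,u(x))=0$ near each $x$. By uniqueness in Theorem \ref{thm:known}, it equals $v(\cdot,x,\omega)$.
\end{proof}

Now fix $x,y\in\C^\alpha$ and let $x_s=y+\frac sT(x-y)$ for $0\le s\le T$. For $\omega\in\Omega_0$ and $0<t\le T$ define
\begin{equation}\label{eq:h}
h(t,\omega)=\partial_s\,v(t,x_s,\omega)\big|_{s=t},\qquad a(\omega)=\I h(\cdot,\omega).
\end{equation}
We set $h=0$ if $t=0$ or $\omega\notin\Omega_0$.

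\begin{lemma}\label{lem:key}
The process $h$ is progressively measurable with paths in $E$. If both $\omega$ and $\omega+a(\omega)$ belong to $\Omega_0$, then
\begin{equation}\label{eq:key}
X(T,x,\omega)=X(T,y,\omega+a(\omega)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega_0$, and put $u(t,s)=v(t,x_s,\omega)$ and $f(t,s)=F_\omega(u(\cdot,s))(t)$. By Lemma \ref{lem:C1}, $s\mapsto u(\cdot,s)$ is $C^1$ from $[0,T]$ to $E$, and so $s\mapsto f(\cdot,s)$ is continuous from $[0,T]$ to $G$. Hence $u$, $\partial_su$ and $f$ are jointly continuous on $(0,T]\times[0,T]$, and uniformly in $s$,
\[
\|u(t,s)\|_\beta+\|\partial_su(t,s)\|_\beta\lesssim t^{-\gamma},\qquad\|f(t,s)\|_{-\kappa}\lesssim t^{-n\gamma}.
\]
In particular $\tilde v(t):=u(t,t)$ and $h(t)=\partial_su(t,t)$ belong to $E$, and $a\in C([0,T];\C^\beta)$ by Lemma \ref{lem:I}. The variable $h(t)$ is $\mathcal{F}_t$-measurable, being a limit of difference quotients of $v(t,\cdot)$ at deterministic points. Since $h$ is continuous on $(0,T]$, it is progressively measurable.

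Let $\varphi$ be a real eigenfunction of $A$, with $A\varphi=-\ell\varphi$. By \eqref{eq:v},
\[
g(t,s):=e^{\ell t}\langle u(t,s),\varphi\rangle=\langle x_s,\varphi\rangle+\int_0^te^{\ell r}\langle f(r,s),\varphi\rangle\,dr .
\]
The first expression gives $\partial_sg$ and the second gives $\partial_tg$. Both are continuous on $(0,T]\times[0,T]$. As $f(t,t)=F_\omega(\tilde v)(t)$ by \eqref{eq:F}, the chain rule yields
\[
\frac{d}{dt}\,g(t,t)=e^{\ell t}\big\langle F_\omega(\tilde v)(t)+h(t),\varphi\big\rangle .
\]
Moreover $g(t,t)\to\langle y,\varphi\rangle$ as $t\to0$, because $n\gamma<1$. Integrating in $t$ and letting $\varphi$ run through the Fourier basis, we obtain
\[
\tilde v=e^{\cdot A}y+\I F_\omega(\tilde v)+a .
\]

Suppose now that $\omega+a\in\Omega_0$. By \eqref{eq:shift}, the last identity says that $\tilde v-a\in E$ solves \eqref{eq:v} with initial value $y$ and with $\omega+a$ in place of $\omega$. By uniqueness, $v(\cdot,y,\omega+a)=\tilde v-a$. Since $x_T=x$,
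\[
X(T,y,\omega+a)=\omega(T)+a(T)+\tilde v(T)-a(T)=\omega(T)+v(T,x,\omega)=X(T,x,\omega).\qedhere
\]
\end{proof}

\section{Uniqueness of the invariant measure}

We begin with Doob's theorem (\cite{Doo48}; see also \cite{KS15}), and include a proof of the version that we need. For a signed measure $\eta$ of total mass zero, write $\|\eta\|_{\TV}=\sup_B|\eta(B)|$. This is the common mass of $\eta^+$ and $\eta^-$, and Markov kernels do not increase it.

\begin{theorem}\label{thm:doob}
Let $\Pi$ be a Markov kernel on a Polish space with an invariant probability measure $\nu$. Suppose that $\Pi(x,\cdot)$ is equivalent to $\nu$ for every $x$. Then $\|\sigma\Pi^m-\nu\|_{\TV}\to0$ as $m\to\infty$, for every probability measure $\sigma$.
\end{theorem}

\begin{proof}
Since $\sigma\Pi\ll\nu$, the measure $\sigma\Pi$ is a limit in total variation of probability measures with bounded density. We may thus assume that $\sigma\le M\nu$ for some $M\geq1$. Then $\eta_m=\sigma\Pi^m-\nu$ satisfies $\eta_m^\pm\le M\nu$, and $d_m=\|\eta_m\|_{\TV}$ decreases to some $d\ge0$. The function $\theta(x,y)=1-\|\Pi(x,\cdot)-\Pi(y,\cdot)\|_{\TV}$ is strictly positive. It is measurable, because the supremum can be taken over a countable generating algebra. From
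\[
d_m\,\eta_{m+1}=\iint\big(\Pi(x,\cdot)-\Pi(y,\cdot)\big)\,\eta_m^+(dx)\,\eta_m^-(dy)
\]
we get, for every $\delta>0$,
\[
d_md_{m+1}\le d_m^2-\iint\theta\,d\eta_m^+d\eta_m^-\le d_m^2-\delta\big(d_m^2-M^2(\nu\otimes\nu)(\theta<\delta)\big).
\]
Letting $m\to\infty$ gives $d^2\le M^2(\nu\otimes\nu)(\theta<\delta)$. Letting $\delta\to0$ gives $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x,y\in\C^\alpha$, and let $h$ and $a$ be given by \eqref{eq:h}.

\medskip\noindent{\bf Girsanov transform.}
We claim that for every Borel set $N\subset\Omega$,
\begin{equation}\label{eq:null}
\PP(N)=0\quad\Longrightarrow\quad\PP\big(\omega+a(\omega)\in N\big)=0 .
\end{equation}
Since $h$ has paths in $E$ and $2\gamma<1$, we have $\int_0^T\|h\|_{L^2}^2dt<\infty$ for every $\omega$. For $R\in\mathbb{N}$, let $h_R$ equal $h$ until $\int_0^t\|h\|_{L^2}^2ds$ reaches $R$, and zero afterwards. Then $h_R$ satisfies Novikov's condition. By Girsanov's theorem \cite[Theorem 10.14]{DZ14}, there is a probability measure $Q_R$ equivalent to $\PP$ under which $W+\int_0^\cdot h_R\,ds$ is a cylindrical Wiener process. The stochastic convolution of this process is $Z+\I h_R$, which therefore has law $\PP$ under $Q_R$. So the event $\{Z+\I h_R\in N\}$ is null for $Q_R$, and hence for $\PP$. For each $\omega$ we have $h_R=h$ once $R$ is large. This proves \eqref{eq:null}.

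\medskip\noindent{\bf Equivalence of the transition probabilities.}
Let $B\subset\C^\alpha$ be a Borel set with $P_T(y,B)=0$. Choose a Borel set $N\subset\Omega$ with $\PP(N)=0$ which contains $\Omega\setminus\Omega_0$ and all $\omega\in\Omega_0$ such that $X(T,y,\omega)\in B$. By \eqref{eq:null}, almost every $\omega$ satisfies $\omega\in\Omega_0$ and $\omega+a(\omega)\notin N$. For such $\omega$, Lemma \ref{lem:key} gives
\[
X(T,x,\omega)=X(T,y,\omega+a(\omega))\notin B .
\]
Thus $P_T(x,B)=0$. Since $x$ and $y$ were arbitrary, the measures $P_T(x,\cdot)$, $x\in\C^\alpha$, all have the same null sets. These are also the null sets of $\nu=\int P_T(x,\cdot)\,\nu(dx)$. This holds for every $T>0$.

\medskip\noindent{\bf Convergence and uniqueness.}
Apply Theorem \ref{thm:doob} to $\Pi=P_1$. For any probability measure $\sigma$ on $\C^\alpha$, the function $t\mapsto\|\sigma P_t-\nu\|_{\TV}$ is nonincreasing and tends to zero along the integers. So it tends to zero as $t\to\infty$. The choice $\sigma=\delta_x$ gives the convergence of $P_t(x,\cdot)$. If $\sigma$ is invariant, then $\sigma=\sigma P_t\to\nu$, and so $\sigma=\nu$.
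\end{proof}

\end{document}
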